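# Thermodynamic limit of the Fock-space system associated with the Sine-Gordon equation in (1+2) dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The slower-than-light $N$-soliton solutions of the (1+2)-dimensional Sine-Gordon equation are the eigenvalues of an operator, U, which Zarmi constructed over a Fock space. That system holds finitely many solitons. Here it is extended to positive soliton density, and the extension is solved exactly. For $N$ independent solitons, with uniformly distributed directions and phases spread over a range of order $N$, the distribution of U is proved to converge as $N\to\infty$. The limit is a random solution that is invariant under the motions of the plane and depends on one density parameter, $\theta$. Its derivatives at a point are functions of independent variables with explicit distributions. At every density, the field has a probability density proportional to $\sin^{\theta-1}(u/2)$, and the mass per unit area is almost surely $2\theta^2/(1+\theta)^2$. For finite $N$, the total mass is shown to be an explicit two-body operator.

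## 1. Introduction

The Sine-Gordon equation is a standard model of both classical and quantum solitons [1,2]. In (1+2) dimensions, Hirota's algorithm yields slower-than-light $N$-soliton solutions for every $N$ [3-5]. Liu and Wei showed that, in the rest frame, these exhaust the solutions with $0<u<2\pi$ and finite Morse index [6]. Zarmi realized them as the eigenvalues of a Fock-space operator, U, and interpreted a functional of U as a mass density [7,8]. His construction contains no state with a positive density of solitons, and it leaves the mass as an unevaluated integral.

In this paper, states of positive density are constructed and their local statistics are computed. In classical language, this is a problem about a soliton gas [9]. Gases of line solitons have been treated by kinetic theory for the Kadomtsev-Petviashvili equation [10,11]. Rigorous work in (1+1) dimensions includes limit theorems and asymptotics for random sets of solitons [12,13], and the location of solitons in a KdV gas [14]. To my knowledge, the distribution of the field in a dense gas of independent line solitons has not been obtained before.

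Several tools are borrowed. The description of solitons by interpolation conditions on polynomials goes back to Date [15]. The embedding of Euclidean Sine-Gordon models in the Ablowitz-Ladik hierarchy is due to Vekslerchik [16]. Ensembles with independent Schur parameters were introduced by Killip and Nenciu [17], and are related to the Gibbs states of the Ablowitz-Ladik lattice [18,19]. The comparison of ensembles uses Le Cam's idea of contiguity [20]. The new steps are an exact factorization of the measure on soliton parameters, and the proof that independent solitons have the same local limit as the factorized ensemble.

The soliton solutions are reviewed in Section 2. The quantum-mechanical system and the main theorem are presented in Section 3. The factorization is derived in Section 4, and the limit is taken in Section 5. The mass is computed in Section 6.

## 2. Soliton solutions of the Sine-Gordon equation – a review

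The slower-than-light solitons of

$$\partial_\mu\partial^\mu u+\sin u=0\qquad(\mu=0,1,2)\tag{1}$$

are Lorentz transforms of solutions of

$$\nabla^2u=\sin u .\tag{2}$$

Choose phases $\delta_j\in\mathbb R$ and directions $z_j=e^{i\psi_j}$, $1\le j\le N$, with $z_j\ne\pm z_k$ for $j\neq k$. For $S\subset\{1,\dots,N\}$, put

$$\xi_j=x_1\cos\psi_j+x_2\sin\psi_j+\delta_j,\qquad V_{jk}=\tan^2\frac{\psi_j-\psi_k}{2}=-\Big(\frac{z_j-z_k}{z_j+z_k}\Big)^2,\tag{3}$$

$$y_j=e^{\xi_j}\prod_{k\ne j}V_{jk}^{-1/2},\qquad w_S=\prod_{j\in S}y_j\prod_{j<k\in S}V_{jk}.\tag{4}$$

The $N$-soliton solution of Eq. (2) is [3,5,6]

$$u=4\arg F\in(0,2\pi),\qquad F=f+ig=\sum_S i^{|S|^2}w_S .\tag{5}$$

Here $f$ and $g$ are the sums of $w_S$ over even and odd sets, so $|F|\le\sum_Sw_S\le\sqrt2\,|F|$. The phases $\delta_j$ differ from those of [7] by the angle-dependent constants in Eq. (4). This choice treats the two sides of each soliton symmetrically.

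The mass density of [7,8] is

$$R[u]=\tfrac12\partial_\mu u\,\partial^\mu u+1-\cos u .\tag{6}$$

Finally, the real part of Hirota's bilinear equation [3,6] reads

$$\nabla^2\log|F|^2=\tfrac12(1-\cos u).\tag{7}$$

## 3. Quantum-mechanical system

### 3.1 Fock space

Consider the Fock space of Bosons with two coordinates, $(\psi,\delta)$. Let $\mathrm U(x)$ multiply an $N$-particle wave function by the solution in Eq. (5). This is the operator of [7], with the phase promoted to a coordinate. The $\mathrm U(x)$ are bounded, self-adjoint and commuting, and they obey Eq. (2). No regularization is needed, since parallel directions form a null set.

Let $\Psi_N$ be the state in which $N$ particles share a wave function $\varphi$, with

$$|\varphi(\psi,\delta)|^2=\frac{1}{2\pi N}\,\varrho\Big(\frac\delta N\Big),\qquad \varrho(s)=\frac\theta2+O(|s|)\quad(s\to0).\tag{8}$$

Here $\theta>0$, and $\varrho$ is any even probability density with this behavior. An example is the uniform distribution of phases on $[-N/\theta,N/\theta]$. The joint distribution of the $\mathrm U(x)$ in $\Psi_N$ is that of the solution (5) with independent solitons drawn from Eq. (8).

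### 3.2 States of positive density – static frame

Write $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$, and let $\mathbb D$ be the unit disc. Consider sequences $\alpha=(\alpha_0,\alpha_1,\dots)$ in $\mathcal A=[-1,1]\times\overline{\mathbb D}^{\,\mathbb N}$, with the product topology. Put $\rho_j=(1-|\alpha_j|^2)^{1/2}$, and impose the chain equations

$$2\,\partial\alpha_j=-\rho_j^2\alpha_{j+1}\quad(j\ge0),\qquad 2\,\bar\partial\alpha_j=\rho_j^2\alpha_{j-1}\quad(j\ge1).\tag{9}$$

Section 4.2 shows that each $\alpha\in\mathcal A$ is the value at the origin of exactly one $\mathcal A$-valued solution of Eqs. (9), and that $u_\alpha=2\arccos\alpha_0(x)$ obeys Eq. (2). Define the product measure

$$\pi_\theta=\frac{\rho_0^{\theta-2}\,d\alpha_0}{\mathrm B(\frac12,\frac\theta2)}\ \prod_{j\ge1}\frac\theta\pi\,\rho_j^{2\theta-2}\,d^2\alpha_j ,\tag{10}$$

where B is Euler's Beta function.

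**Theorem 1.** *As $N\to\infty$, the distribution of the field $\mathrm U$ in the state $\Psi_N$ converges to that of $u_\alpha$, with $\alpha$ drawn from $\pi_\theta$. The convergence is in the topology of locally uniform convergence of all derivatives. The limit is invariant under the Euclidean motions of the plane.*

Multiplication by $u_\alpha(x)$ on $L^2(\pi_\theta)$ therefore defines an operator solution, $\mathrm U_\theta(x)$, with infinitely many solitons. The constant function is an invariant state.

### 3.3 Moving frame

Composing $\mathrm U_\theta$ with a Lorentz transformation gives a solution of Eq. (1) that moves rigidly at any chosen velocity below 1. Its distribution is invariant under space-time translations. The scalars $\mathrm U_\theta$ and $R[\mathrm U_\theta]$ have the same one-point distributions in every frame, so only the static frame is considered below.

## 4. Separation of variables for $N$ solitons

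### 4.1 Schur parameters

Let $Q(\lambda)=\prod_j(z_j+\lambda)$ and

$$A(\lambda)=\sum_S i^{|S|^2}w_S\prod_{j\in S}(z_j-\lambda)\prod_{j\notin S}(z_j+\lambda).\tag{11}$$

Define $B(\lambda)$ in the same way, with $-i$ in place of $i$. The leading coefficients of $A$ and $B$ are $\bar F$ and $F$. The ratio $W=A/B$ obeys $W(0)=\omega\equiv e^{iu/2}$.

For $l\notin S$, compare the term $S$ at $\lambda=z_l$ with the term $S\cup\{l\}$ at $\lambda=-z_l$. This gives

$$A(-z_l)=i\kappa_lA(z_l),\qquad B(-z_l)=-i\kappa_lB(z_l),\qquad \kappa_l=y_l\prod_{j\ne l}\frac{z_j-z_l}{z_j+z_l},\tag{12}$$

with $|\kappa_l|=e^{\xi_l}$. The following even polynomial is then fixed by its zeros and its value at $0$:

$$T(\lambda)\equiv A(\lambda)B(-\lambda)+A(-\lambda)B(\lambda)=2|F|^2\prod_j(z_j^2-\lambda^2).\tag{13}$$

A common zero of $A$ and $B$ would be some $\pm z_l$. By Eq. (12), it would be a double zero of $T$. Hence $A$ and $B$ are coprime.

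Eq. (12) determines $A$ up to a factor among polynomials of degree at most $N$. Indeed, let $\tilde A$ obey the same conditions, with $\tilde A(0)=0$. Then

$$\tilde A(\lambda)A(-\lambda)-\tilde A(-\lambda)A(\lambda)\qquad\text{and}\qquad \tilde A(\lambda)B(-\lambda)+\tilde A(-\lambda)B(\lambda)$$

vanish at the $2N+1$ points $0,\pm z_l$, and hence identically. So $\tilde AT=0$, and $\tilde A=0$. The same holds for $B$.

On the unit circle, $A/Q$ and $B/Q$ are real, so $A+iB$ does not vanish there. Its number of zeros in $\mathbb D$ is thus independent of the phases. When all $y_j=\epsilon\to0$, its zeros are $-z_j(1+2\epsilon+O(\epsilon^2))$, so this number is zero. Consequently, $\beta=(W-i)/(W+i)$ is a Blaschke product of degree $N$.

Let $\mathcal W_N$ be the set of all $W$ with this property and with $|W(0)|=1$. The Schur algorithm,

$$W=\frac{\omega+\lambda s_1}{1+\omega\lambda s_1},\qquad s_j=\frac{\alpha_j+\lambda s_{j+1}}{1+\bar\alpha_j\lambda s_{j+1}},\qquad \alpha_j=s_j(0),\qquad\alpha_0=\operatorname{Re}\omega,\tag{14}$$

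produces Blaschke products $s_j$ of degree $N-j$. It identifies $\mathcal W_N$ with the connected manifold $(-1,1)\times\mathbb D^{N-1}\times\partial\mathbb D$.

Call $(z_l,\delta_l)\to(-z_l,-\delta_l)$ a *reversal*. It sends $\kappa_l$ to $1/\kappa_l$, and $\kappa_k$ to $-\kappa_k$ for $k\neq l$. It therefore interchanges the two sets of conditions in Eq. (12), and replaces $W$ by a multiple of $1/W$. Membership in $\mathcal W_N$ forces $W\to-1/W$. Thus a reversal sends $u$ to $2\pi-u$ and every $\alpha_j$ to $-\alpha_j$.

The parameters can be recovered from $W$. The $\pm z_j$ are the $2N$ simple roots of $\beta(\lambda)\beta(-\lambda)=1$, and $e^{\xi_j}$ is the ratio of the moduli of the denominator of $\beta$ at $-z_j$ and at $z_j$. These rules are continuous on all of $\mathcal W_N$. Hence, at fixed $x$, the map from parameters to $\mathcal W_N$ is locally injective and has a closed image. The image is open by invariance of domain, so the map is onto. Each fiber has $2^{N-1}N!$ points, related by permutations and even numbers of reversals.

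### 4.2 Chain equations

Since $\partial\kappa_l=\kappa_l/2z_l$, the polynomial $\partial A+(A-\omega B)/4\lambda$ obeys the conditions on $A$ in Eq. (12). It therefore equals $(\partial\bar F/\bar F)A$. Likewise, $\partial B+(B-A/\omega)/4\lambda=(\partial F/F)B$. Together, these give

$$\partial(\omega W)=\frac{\omega^2-W^2}{4\lambda}.\tag{15}$$

By Eq. (14), this is

$$2\partial(\lambda s_1)=(1+\alpha_0\lambda s_1)(\partial u/\rho_0-s_1).$$

At $\lambda=0$ it yields $\partial u=\rho_0\alpha_1$, which is Eq. (9) for $j=0$. It then becomes the case $j=1$ of

$$2\,\partial s_j=(\alpha_j-s_j)(\lambda^{-1}+\bar\alpha_{j-1}s_j).\tag{16}$$

Assume Eq. (16) for some $j<N$. Conjugating it on the unit circle, where $\bar s_j=1/s_j$, gives

$$2\bar\partial s_j=(1-\bar\alpha_js_j)(\lambda s_j+\alpha_{j-1}).$$

At $\lambda=0$, these two equations are Eqs. (9) for this $j$. Differentiating $\lambda s_{j+1}=(s_j-\alpha_j)/(1-\bar\alpha_js_j)$ now gives

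$$2\,\partial(\lambda s_{j+1})=\frac{\rho_j^2}{1-\bar\alpha_js_j}(\alpha_{j+1}-s_{j+1})=(1+\bar\alpha_j\lambda s_{j+1})(\alpha_{j+1}-s_{j+1}).$$

This is Eq. (16) for $j+1$. At $j=N$, Eq. (16) shows that the unimodular number $\alpha_N$ is constant. With $\alpha_j=\alpha_N$ for $j>N$, every soliton solution thus gives a solution of Eqs. (9).

Put $d(\alpha,\alpha')=\sum_j2^{-j}|\alpha_j-\alpha'_j|$. Gronwall's inequality along rays shows that two $\mathcal A$-valued solutions obey

$$d(\alpha(x),\alpha'(x))\le e^{c|x|}\,d(\alpha(0),\alpha'(0)).$$

By Section 4.1, the values at the origin of soliton chains are dense in $\mathcal A$. So Eqs. (9) have a unique solution for every initial value in $\mathcal A$, and it depends continuously on that value. The function $u_\alpha$ is a locally uniform limit of solutions of Eq. (2), and hence a solution. By elliptic regularity, its derivatives also depend continuously on $\alpha$.

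### 4.3 Factorization of the measure

Define

$$\tau=\frac{|F|^2\,e^{-\sum_j\xi_j}}{2^N\prod_{j<k}|z_j+z_k|^2}.\tag{17}$$

**Theorem 2.** *At every point $x$,*

$$\frac1\tau=\rho_0^N\prod_{j=1}^{N-1}\rho_j^{2(N-j)}.\tag{18}$$

*Up to a constant that depends only on $N$, the image of $\prod_jd\psi_j\,d\delta_j$ is*

$$\frac{d\alpha_0}{\rho_0^2}\ \prod_{j=1}^{N-1}\frac{d^2\alpha_j}{\rho_j^2}\ d\arg\alpha_N .\tag{19}$$

*Proof.* The zeros $a_k$ of $A$ and $b_k$ of $B$ are simple and lie on the unit circle. Let $\hat A,\hat B$ be the monic multiples of $A,B$. Write $\Delta(a)=\prod_{j<k}|a_j-a_k|$ and $\mathrm{Res}=\prod_{k,l}|a_k-b_l|$. It suffices to treat the dense set of full measure on which $A(z_l)B(z_l)\ne0$ for all $l$.

On polynomials $\Phi$ of degree below $N$, consider the two maps

$$\Phi\mapsto\big(\Phi(-z_l)+i\kappa_l\Phi(z_l)\big)_l,\qquad \Phi\mapsto\big(\Phi(-z_l)\big)_l .$$

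In the basis $Q/(z_k+\lambda)$, the ratio of their determinants is $\det\big(I+[2iy_lz_l/(z_l+z_k)]\big)$. This equals $F$, by Cauchy's formula for the principal minors. In the basis $A/(\lambda-a_k)$, Eq. (12) turns the same ratio into

$$|F|=\frac{\big|\det[2/(z_l^2-a_k^2)]\big|}{\big|\det[1/(z_l+a_k)]\big|}=\frac{2^N\prod_{j<k}|z_j+z_k||a_j+a_k|}{\prod_l|\hat A(z_l)|}.\tag{20}$$

The same formula holds for $B$. Evaluating Eq. (13) at the $a_k$ and multiplying gives

$$\mathrm{Res}\prod_{j<k}|a_j+a_k|^2=e^{\sum\xi_l}\prod_l|\hat A(z_l)|^2 .$$

With Eq. (20), this becomes

$$\mathrm{Res}=2^N/\tau .\tag{21}$$

Next, let $G_A(\psi)=\log|A(-e^{i\psi})/A(e^{i\psi})|$, and define $G_B$ likewise. By Eq. (12), $\xi_l=G_A(\psi_l)=G_B(\psi_l)$. Hence

$$d\xi_l-G_A'(\psi_l)\,d\psi_l=\sum_k\frac{d\arg a_k}{\sin(\psi_l-\arg a_k)},$$

and similarly for $B$. By Eq. (20), the matrix on the right has a determinant of modulus $|F|\Delta(z)\Delta(a)/\prod_l|\hat A(-z_l)|$. By Eq. (13),

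$$|G_A'(\psi_l)-G_B'(\psi_l)|=\frac{4\prod_{j\ne l}|z_j^2-z_l^2|}{|\hat A(z_l)\hat B(-z_l)|}.$$

The exterior product of the $2N$ relations, combined with Eq. (21), gives

$$\prod_jd\psi_j\,d\xi_j=\frac{\Delta(a)\Delta(b)}{\mathrm{Res}}\prod_kd\arg a_k\,d\arg b_k .\tag{22}$$

Eq. (14) can be written as

$$W=\alpha_0+i\rho_0\,\frac{1-\omega\lambda s_1}{1+\omega\lambda s_1}=\alpha_0+i\rho_0\sum_k\mu_k\frac{b_k+\lambda}{b_k-\lambda}.\tag{23}$$

Here $\mu_k>0$ are the weights of a probability measure on the points $b_k$, whose Schur parameters are $\gamma_j=-\omega\alpha_j$. For any such $N$-point measure, Killip and Nenciu [17] proved that

$$\Delta(b)^2\prod_k\mu_k=\prod_{j=1}^{N-1}(1-|\gamma_j|^2)^{N-j},$$

$$\frac{d\mu_1\cdots d\mu_{N-1}}{\mu_1\cdots\mu_N}\prod_kd\arg b_k=\mathrm{const}\prod_{j=1}^{N-1}\frac{d^2\gamma_j}{1-|\gamma_j|^2}\,d\arg\gamma_N.\tag{24}$$

The residues of $W$ have moduli $r_k=2\rho_0\mu_k=|\hat A(b_k)/\hat B'(b_k)|$. So $\mathrm{Res}=(2\rho_0)^N\Delta(b)^2\prod_k\mu_k$, and Eq. (18) follows from Eqs. (21) and (24).

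At fixed $b$, the Jacobian of $(\log r_k)$ with respect to $(\arg a_l)$ is, by Cauchy's formula,

$$2^{-N}\Big|\det\frac{b_k+a_l}{b_k-a_l}\Big|=\frac12\Big|\prod_k a_k+\prod_k b_k\Big|\frac{\Delta(a)\Delta(b)}{\mathrm{Res}}=|\alpha_0|\frac{\Delta(a)\Delta(b)}{\mathrm{Res}}.$$

The last step uses $\prod a_k/\prod b_k=\omega^2$. Finally,

$$\frac1{|\alpha_0|}\prod_k\frac{dr_k}{r_k}=\frac{d\alpha_0}{\rho_0^2}\,\frac{d\mu_1\cdots d\mu_{N-1}}{\mu_1\cdots\mu_N}.$$

Eqs. (22) and (24) now give Eq. (19), because the map is onto and all its fibers have the same size. ∎

## 5. Thermodynamic limit

This section proves Theorem 1. In Sections 5.1-5.3, $\varrho(s)=\frac\theta2e^{-\theta|s|}$, and $P$ is the corresponding distribution of the parameters. All quantities are evaluated at $x=0$. The symbols $E$ and $o_P$ denote expectation and smallness in probability under $P$.

### 5.1 A factorized ensemble

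Let $\Pi$ be the probability measure proportional to $\tau^{-\theta/N}\prod d\psi_j\,d\delta_j$. By Theorem 2, the variables $\alpha_0,\dots,\alpha_N$ are independent under $\Pi$. For $j<N$, the variable $\alpha_j$ is distributed as in Eq. (10), with $\theta$ replaced by $\theta(1-j/N)$. Moreover,

$$\frac{d\Pi}{dP}=\frac{e^{-H}}{C},\qquad H=\frac\theta N\Big(\log\tau-\sum_j|\delta_j|\Big),\qquad C=E\,e^{-H}.\tag{25}$$

By Eq. (18), $H$ is unchanged by reversals. Reverse the solitons so that $\delta_j=-t_j\le0$. The $z_j$ remain independent and uniform, and the $t_j$ are independent exponential variables of rate $\theta/N$. In this orientation,

$$H=\frac{2\theta}N\log|F|-\theta\log2-\frac{2\theta}N\sum_{j<k}\log|z_j+z_k| .\tag{26}$$

Integrating with Theorem 2 gives $C=c_N\,\theta\,\mathrm B(\frac12,\frac\theta2)$, with $c_N$ independent of $\theta$. At fixed $N$, Eq. (26) bounds $|H|$ by a constant times $\theta\big(1+\sum_{\pm,\,j<k}\big|\log|z_j\pm z_k|\big|\big)$. Dominated convergence gives $C\to1$ as $\theta\to0$. Thus, for every $N$,

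$$C=\frac\theta2\,\mathrm B\Big(\frac12,\frac\theta2\Big)=\prod_{n\ge1}\Big(1+\frac\theta n\Big)^{(-1)^{n-1}}.\tag{27}$$

### 5.2 Asymptotics of $H$

An upper bound on $H$ is derived first. Eq. (27) will then show that it is sharp.

Put $p_n=\sum_jz_j^n$ and $X_n=p_n/\sqrt N$. By the central limit theorem, the $X_n$ converge jointly to independent standard complex Gaussians. Fix a cutoff $K$. Let $\varepsilon$ denote quantities that tend to zero in probability when $N\to\infty$ and then $K\to\infty$. The Fourier series of $\log|1+z|$ gives

$$-\frac2N\sum_{j<k}\log|z_j+z_k|=\sum_{n\le K}\frac{(-1)^n}n(|X_n|^2-1)+\varepsilon,\tag{28}$$

since the remainder has mean zero and variance at most $1/K$.

With probability $1-O(1/N)$, all $|z_j\pm z_k|\ge N^{-3}$ for $j\neq k$. Let $\sigma=1-N^{-4}$. On this event, the identity $|1\pm\sigma z|^2=(1-\sigma)^2+\sigma|1\pm z|^2$ for $|z|=1$ implies

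$$\log V_{jk}\le2N^{-2}-4\sum_{n\ \rm odd}\frac{\sigma^n}n\operatorname{Re}(z_j\bar z_k)^n .$$

With $\nu_n=\sum_{j\in S}z_j^n$, summation over pairs yields

$$\sum_{j<k\in S}\log V_{jk}\le1+5|S|\log N-\sum_{n\ \rm odd}\frac{2\sigma^n}n|\nu_n|^2 .\tag{29}$$

Let $c_n=\theta p_n/(2n+2\theta)$ for odd $n\le K$, and $c_n=0$ otherwise. Define

$$Y_S=\sum_{n\ \rm odd}\frac{2\sigma^n}n|\nu_n-c_n|^2,$$

$$\eta_j=5\log N-\frac12\sum_{k\ne j}\log V_{jk}-\sum_n\frac{4\sigma^n}n\operatorname{Re}(\bar z_j^nc_n).$$

Completing the square in Eq. (29) and summing over $S$ gives

$$\sum_Sw_Se^{Y_S}\le\exp\Big(1+\sum_n\frac2n|c_n|^2\Big)\prod_j\big(1+e^{\eta_j-t_j}\big).\tag{30}$$

The $\eta_j$ depend only on the directions. Given the directions, the logarithm of the last product is a sum of independent terms. Its mean is at most $\frac\theta N\sum_j\big(\frac12(\eta_j)_+^2+2\big)$. Its variance is at most $\frac cN\sum_j(1+|\eta_j|^3)$. The expectation of this bound is $O(N^{3/2})$, because $\log V_{jk}$ has mean zero and finite moments. So the fluctuation is $o_P(N)$.

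Up to an error of mean square $O(1/K)+o(1)$, the ratio $\eta_j/\sqrt N$ equals $\chi(z_j)$, where

$$\chi(z)=\sum_{n\le K,\ \rm odd}\frac{2}{n+\theta}\operatorname{Re}(\bar z^nX_n).$$

The law of large numbers holds uniformly over bounded sets of coefficients. Since $\chi(-z)=-\chi(z)$, it gives

$$\frac1N\sum_j\chi(z_j)_+^2=\sum_{n\le K,\ \rm odd}\frac{|X_n|^2}{(n+\theta)^2}+o_P(1).$$

Inserting these estimates in Eq. (30), one finds

$$\frac1N\log\sum_Sw_Se^{Y_S}\le\Lambda_K+\varepsilon,\qquad\Lambda_K=\sum_{n\le K,\ \rm odd}\frac{\theta|X_n|^2}{2n(n+\theta)}.\tag{31}$$

As $Y_S\ge0$, Eqs. (26), (28) and (31) yield $H\le h_K+\varepsilon$, with

$$h_K=-\theta\log2-\theta\sum_{n\le K}\frac{(-1)^n}n+\sum_{n\le K,\ \rm even}\frac\theta n|X_n|^2-\sum_{n\le K,\ \rm odd}\frac\theta{n+\theta}|X_n|^2 .\tag{32}$$

For Gaussian $X_n$, the $|X_n|^2$ are independent exponential variables, and $h_K$ converges to a finite limit $h_\infty$. The mean of $e^{-h_K}$ tends to the product in Eq. (27). The coefficients in Eq. (32) are square summable, so Kakutani's theorem on product martingales gives $E\,e^{-h_\infty}=C$.

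Now let $K$ grow with $N$ so slowly that the errors are $o_P(1)$ and $h\equiv h_{K(N)}$ converges in distribution to $h_\infty$. Then $\min(e^{-H},e^{-h})=e^{-h}+o_P(1)$. By Fatou's lemma,

$$\liminf E\min(e^{-H},e^{-h})\ge C=E\,e^{-H}.$$

Therefore $E(e^{-H}-e^{-h})_+\to0$, and

$$H=h+o_P(1).\tag{33}$$

The variables $e^{-H}$ converge in distribution and have the same mean as their limit. Hence they are uniformly integrable.

### 5.3 Comparison of the two ensembles

The next step shows that $H$ is asymptotically a function of the far end of the chain. Let $\langle\cdot\rangle$ denote the average over $S$ with weights proportional to $w_S$. By Eqs. (26), (28) and (33), $N^{-1}\log|F|=\Lambda_K+o_P(1)$. Eq. (31) then gives $\log\langle e^{Y}\rangle=o_P(N)$.

Apply $\sqrt Y\le\epsilon Y+1/4\epsilon$ and Jensen's inequality, with $1/2\epsilon=(1+\log\langle e^Y\rangle)^{1/2}$. The result is

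$$\log\langle e^{\sqrt Y}\rangle\le\big(1+\log\langle e^Y\rangle\big)^{1/2}=o_P(\sqrt N).$$

For $|\lambda|\le\frac12$, the definition of $B$ gives

$$\Big|\frac{B(\lambda)}{B(0)}\Big|\le\sqrt2\,\prod_j|1+\lambda\bar z_j|\ \Big\langle\exp\Big(-2\operatorname{Re}\sum_{n\ \rm odd}\frac{\lambda^n\bar\nu_n}n\Big)\Big\rangle .$$

By the Cauchy-Schwarz inequality, replacing $\nu_n$ by $c_n$ changes the exponent by at most $\sqrt{Y_S}$. Consequently, the holomorphic function

$$\log\frac{B(\lambda)}{B(0)}-\sum_{n\geq1}\frac{\lambda^n}n\big((-1)^{n-1}\bar p_n-2\bar c_n\big)$$

has real part at most $o_P(\sqrt N)$ on this disc. It vanishes at $0$, so the Borel-Carathéodory inequality bounds each of its Taylor coefficients by $o_P(\sqrt N)$. For fixed $n$, the coefficient of $\lambda^n$ in $N^{-1/2}\log(B/B(0))$ is therefore

$$-\frac{\bar X_n}n+o_P(1)\quad(n\ {\rm even}),\qquad\frac{\bar X_n}{n+\theta}+o_P(1)\quad(n\ {\rm odd}).\tag{34}$$

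On the other hand, following the denominators through Eq. (14) gives

$$\frac{B(\lambda)}{B(0)}=(1+\omega\lambda s_1)\prod_{j=1}^{N-1}(1+\bar\alpha_j\lambda s_{j+1}).\tag{35}$$

Fix $k$. The first $k+1$ factors have bounded logarithms for $|\lambda|\le\frac12$. The remaining factors depend only on $\alpha_{k+1},\dots,\alpha_N$, and are unchanged by reversals. By Eq. (34), each $X_n$ is a function of these variables up to $o_P(1)$.

The terms of $h$ beyond a large fixed index are small in probability, as in Eq. (28). A diagonal argument applied to Eq. (33) thus gives

$$H=\tilde H+o_P(1),$$

where $\tilde H$ depends only on the $\alpha_{k+1},\dots,\alpha_N$ of the original, unreversed, configuration.

Let $g_L(H)=\min(Ce^H,L)$. The total mass of the positive measure $P-g_L(H)\Pi$ is at most $P(Ce^H>L)$. This tends to zero as $L\to\infty$, uniformly for large $N$. By uniform integrability of $d\Pi/dP$, the measures $g_L(H)\Pi$ and $g_L(\tilde H)\Pi$ differ by $o(1)$ in total variation. Under $\Pi$, the variable $\tilde H$ is independent of $\alpha_0,\dots,\alpha_k$.

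Hence the distributions of $(\alpha_0,\dots,\alpha_k)$ under $P$ and under $\Pi$ differ by $o(1)$ in total variation. Both converge to the corresponding marginal of $\pi_\theta$. The continuity established in Section 4.2 now gives the convergence in Theorem 1 for this $\varrho$.

Rotations and reflections preserve $P$. A fixed translation shifts each phase by a bounded amount, which changes $P$ by a squared Hellinger distance of $N\cdot O(N^{-2})$. So the limit is invariant under all Euclidean motions, and $\pi_\theta$ is invariant under the flows of Eqs. (9).

### 5.4 General distribution of phases

Let $\varrho$ be any density allowed by Eq. (8), and again reverse the solitons so that $\delta_j=-t_j\le0$. The parity of the number of reversals is a fair coin, independent of the $(z_j,t_j)$.

Put $D=N^{0.55}$ and $t_*=N^{0.6}$. By Markov's inequality, with probability tending to one, all $|z_j\pm z_k|\ge N^{-3}$, and

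$$\max_j\Big|\sum_{k\neq j}\log V_{jk}\Big|\le D,\qquad\sum_j\log(1+e^{2D-t_j})\le D^2\log N .$$

On any fixed disc, Eq. (29) then gives $\log w_S\le1+\sum_{j\in S}(D-t_j)$ for large $N$. The sets with $|S|>2D\log N$ thus have total weight at most $e^{1-D^2\log N}$. If a smaller set contains an index $j$ with $t_j\ge t_*$, then

$$w_S/w_{S\setminus\{j\}}\le\exp(D-t_*+14D\log^2N)\le e^{-t_*/2}.$$

So all sets containing such an index can be dropped from $F$, with a relative error that is $o(1)$ uniformly on the disc. What remains depends only on the $z_j$ and the variables $\min(t_j,t_*)$.

By Eq. (8), the distribution of these truncated variables differs from that in the exponential case by a squared Hellinger distance of $N\cdot O(t_*^3/N^3)\to0$. Hence the limit of $u$ is the same. Convergence of the derivatives follows from elliptic regularity. This completes the proof of Theorem 1. ∎

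## 6. Mass of the spatially extended structures

### 6.1 Positive density

Since $\partial u=\rho_0\alpha_1$, the mass density in the static frame is

$$R=2\rho_0^2\rho_1^2 .\tag{36}$$

Under $\pi_\theta$, the factors $\rho_0^2$ and $\rho_1^2$ are independent, with distributions $\mathrm{Beta}(\frac\theta2,\frac12)$ and $\mathrm{Beta}(\theta,1)$. Each $\rho_j^2$ has mean $\theta/(1+\theta)$. At every point, the field itself has the distribution

$$\frac{\sin^{\theta-1}(u/2)}{2\,\mathrm B(\frac12,\frac\theta2)}\,du\qquad(0<u<2\pi).\tag{37}$$

The mean of Eq. (36) is also the mass per unit area of a single realization. Almost surely,

$$\lim_{r\to\infty}\frac1{\pi r^2}\int_{|x|<r}R\,d^2x=\frac{2\theta^2}{(1+\theta)^2}.\tag{38}$$

To prove this, note that Eqs. (9) give, for $j\ge1$,

$$|\partial\alpha_j|^2-|\bar\partial\alpha_j|^2=\tfrac14\rho_j^4(\rho_{j-1}^2-\rho_{j+1}^2).$$

The left side is the Jacobian of $x\mapsto\alpha_j$. Divided by $\rho_j^2+\epsilon$, it is the pull-back of a smooth exact two-form on $\overline{\mathbb D}$. By Stokes' theorem, its average over a large disc tends to zero. Letting $\epsilon\to0$ shows that the spatial average of $\rho_{j-1}^2\rho_j^2$ does not depend on $j$.

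By Wiener's ergodic theorem, these averages exist and are conditional expectations given the translation-invariant events. So the average of $R/2$ is the conditional expectation of $n^{-1}\sum_{j=1}^n\rho_{j-1}^2\rho_j^2$, for every $n$. By the law of large numbers, this tends to $\theta^2/(1+\theta)^2$, which proves Eq. (38).

### 6.2 Finite number of solitons

**Theorem 3.** *Let $\psi_{jk}\in(0,\pi)$ be the angle between $z_j$ and $z_k$. For all $N$ and all phases, the rest mass is*

$$\int R\,d^2x=\sum_{j<k}m(\psi_{jk}),\qquad m(\psi)=16\int_0^\psi\log\cot\frac t2\,dt .\tag{39}$$

Thus the total mass is a two-body operator on Fock space. The integrand is proportional to the two-soliton phase shift, as in the classical action of Jackiw and Woo in (1+1) dimensions [21].

*Proof.* Fix the directions. Eqs. (2) and (7) give $\partial_{\delta_l}R=\nabla\cdot J_l$, where

$$J_l=4\nabla\partial_{\delta_l}\log\tau-\partial_{\delta_l}u\,\nabla u .$$

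Reversals leave $R$ and $|J_l|$ unchanged. So, in each orthant of the variables $\xi_j$, one may assume that all $\xi_j\le0$. Then $F$ is a polynomial in $\epsilon_j=e^{-|\xi_j|}$ with $|F|\ge1$. Hence $R$ and $J_l$ are smooth functions on the cube $[0,1]^N$. They vanish on its axes, where they take their single-soliton values. Therefore

$$|R|+|J_l|\le c\sum_{j<k}e^{-|\xi_j|-|\xi_k|},\tag{40}$$

with $c$ independent of the phases. It follows that the mass is finite and does not depend on the phases.

Choose the phases so that no three of the lines $\xi_j=0$ meet, and multiply them by a factor that tends to infinity. Near each crossing, $R$ converges to a two-soliton density, and Eq. (40) controls the rest of the plane. So the mass is the sum of the two-soliton masses.

For $N=2$, Eqs. (18) and (36) give $R=2/\tau$. With $c=\cos\frac\psi2$, $s=\sin\frac\psi2$ and $\xi_{1,2}=cx_1\pm sx_2$, this is

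$$R=\frac{8c^2s^2}{s^2\cosh^2cx_1+c^2\cosh^2sx_2}.$$

Substitute $X=c\tanh cx_1$ and $Y=s\tanh sx_2$, and then pass to polar coordinates:

$$\int R\,d^2x=8\int_{-c}^{c}\!\int_{-s}^{s}\frac{dY\,dX}{1-X^2-Y^2}=-32\Big(\int_0^{\psi/2}+\int_0^{(\pi-\psi)/2}\Big)\log(2\sin\phi)\,d\phi .$$

The last expression vanishes at $\psi=0$, and its derivative is $16\log\cot(\psi/2)$. It is also symmetric under $\psi\to\pi-\psi$, so reversals do not affect it. ∎

## 7. Concluding comments

1) Eqs. (38) and (39) were derived independently, and they agree at low density. Non-interacting lines drawn from Eq. (8) have $\theta^2/4\pi$ crossings per unit area, with angular distribution $\frac12\sin\psi\,d\psi$. The mean of $m$ is then $8\pi$, which gives $2\theta^2$. The whole effect of the interaction at finite density is the factor $(1+\theta)^{-2}$.

2) At high density, the field becomes Berry's random wave [22]. As $\theta\to\infty$, the variables $\sqrt\theta\,\alpha_j$ at the origin become independent standard Gaussians. By stationarity, the cubic terms in their chain equations have mean modulus $O(1/\theta)$, so Gronwall's inequality removes them. The finite-dimensional distributions of $\frac12\sqrt\theta\,(\pi-u)$ therefore converge to those of the stationary isotropic Gaussian solution of $\nabla^2v+v=0$ with unit variance.

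3) As in [7], the operators $\mathrm U(x)$ commute, and the construction is not a canonical quantization. The perturbations considered there have not been treated here. Ergodicity of $\pi_\theta$, beyond the self-averaging in Eq. (38), remains open, as does the limit for non-uniform distributions of directions.

## References

1. A.C. Scott, F.Y.F. Chu and D.W. McLaughlin, *Proc. IEEE* **61**, 1443-1483 (1973).
2. L.D. Faddeev and V.E. Korepin, *Phys. Rep.* **42**, 1-87 (1978).
3. R. Hirota, *J. Phys. Soc. Japan* **33**, 1459-1463 (1972).
4. R. Hirota, *J. Phys. Soc. Japan* **35**, 1566 (1973).
5. Y. Zarmi, *J. Math. Phys.* **54**, 013512 (2013).
6. Y. Liu and J. Wei, *Rev. Mat. Iberoam.* **38**, 355-432 (2022).
7. Y. Zarmi, arXiv:1405.1843.
8. Y. Zarmi, arXiv:1310.4044.
9. V.E. Zakharov, *Sov. Phys. JETP* **33**, 538-541 (1971).
10. T. Bonnemain et al., arXiv:2408.05548.
11. G. Biondini, T. Bonnemain, B. Doyon, G. El and G. Roberti, arXiv:2606.30582.
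12. M. Girotti, T. Grava, K.D.T-R McLaughlin and J. Najnudel, arXiv:2411.17036.
13. G. Mazzuca and M. Piorkowski, arXiv:2611.12748.
14. B. Doyon, arXiv:2605.18093.
15. E. Date, *Proc. Japan Acad. A* **55**, 27-30 (1979).
16. V.E. Vekslerchik, *J. Phys. A* **27**, 6299-6313 (1994); arXiv:solv-int/9807005.
17. R. Killip and I. Nenciu, *Int. Math. Res. Not.* **2004**, 2665-2701 (2004); arXiv:math/0410034.
18. H. Spohn, arXiv:2107.04866.
19. T. Grava and G. Mazzuca, arXiv:2107.02303.
20. A.W. van der Vaart, *Asymptotic Statistics*, Ch. 6, Cambridge University Press (1998).
21. R. Jackiw and G. Woo, *Phys. Rev. D* **12**, 1643-1649 (1975).
22. M.V. Berry, *J. Phys. A* **10**, 2083-2091 (1977).
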